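\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf Asymptotically optimal approximation of SDEs driven by a fractional Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the smallest error with which the solution at time $1$ of a stochastic differential equation driven by a fractional Brownian motion $B$ can be approximated from $n$ values of $B$. The result holds for every Hurst index $H\in(0,1)$, for scalar equations and for systems with commuting diffusion vector fields. It covers all methods, including those which choose the evaluation times, and their number, sequentially. Unless the solution is a function of $B_1$, the minimal error is equivalent to an explicit constant times $n^{-H-1/2}$. A splitting scheme on a two-stage grid attains this bound. The lower bound rests on the fact, proved here, that equidistant nodes are optimal for quadrature in the periodic Sobolev space of any real order $r>1/2$. This also solves the Sacks--Ylvisaker design problem for fractional Brownian motion.
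\end{abstract}

\section{Introduction}

Let $B=(B^1,\dots,B^d)$ be a vector of independent fractional Brownian motions (fBm) with Hurst index $H\in(0,1)$. Each $B^i$ is a continuous centered Gaussian process with $B^i_0=0$ and $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$. We want to approximate, from finitely many values of $B$, the terminal value $X_1\in\R^m$ of
\begin{equation}\label{eq}
X_t=x_0+\int_0^tb(X_s)\,ds+\sum_{i=1}^d\int_0^t\sigma_i(X_s)\,dB^i_s,\qquad t\in[0,1].
\end{equation}
The following assumption is in force throughout.
\begin{description}
\item[(A)] The vector fields $b,\sigma_1,\dots,\sigma_d$ and all their derivatives are bounded, and $D\sigma_i\,\sigma_j=D\sigma_j\,\sigma_i$ for all $i,j$.
\end{description}
The second condition is automatic if $d=1$ or if the noise is additive. No ellipticity is required.

The solution is defined by the formula of Doss and Sussmann \cite{D,Su}. Let $\phi:\R^m\times\R^d\to\R^m$ solve $\partial_{x_i}\phi(a,x)=\sigma_i(\phi(a,x))$, $\phi(a,0)=a$, and put
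$$f(a,x)=D\phi(a,x)^{-1}\,b(\phi(a,x)),$$
where $D$ differentiates in $a$. For a bounded measurable path $w:[0,1]\to\R^d$, let $\Gamma^w_{s,t}$ be the flow of $A'_t=f(A_t,w_t)$, and set
\begin{equation}\label{F}
A_t=\Gamma^w_{0,t}(x_0),\qquad F(w)=\phi(A_1,w_1).
\end{equation}
With $w=B$, the solution is $X_t=\phi(A_t,B_t)$, so that $X_1=F(B)$. For every $H$, this is the limit of the classical solutions along smooth approximations of $B$. It agrees with the Russo--Vallois solutions of \cite[Propositions 1 and 2]{NN}.

Neuenkirch and Nourdin \cite{NN} found the exact rate $n^{1-2H}$ of the Euler scheme for scalar equations with $H>1/2$. They also found the rate $n^{1/2-3H}$ of the Crank--Nicolson scheme for a family of driftless equations with $1/6<H<1/2$. The errors of many particular schemes have since been identified, see \cite{GN,HLN,LT,AN} and the references there. For additive noise, \cite{BDG} gives upper bounds for all $H$.

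Much less is known about the error of the best possible method. For $H=1/2$ the theory goes back to Clark and Cameron \cite{CC}. It was completed for scalar equations by M\"uller-Gronbach \cite{MG}, who obtained the exact asymptotics of the minimal error over all sequential methods. For fBm, the closest result is due to Neuenkirch \cite{N08}. For scalar equations with $H>1/2$ and \emph{equidistant} evaluations, he showed that either perfect approximation is possible or the best order is $n^{-H-1/2}$, and he gave a scheme of that order. A related result for the global error with additive noise is in \cite{N06}. As far as we know, the minimal error at time $1$ has not been determined for $H<1/2$, nor for sequential methods, and its constant has not been found for any $H\ne1/2$.

The obstacle is already present for the linear functional $\int_0^1\rho_tB_t\,dt$ with deterministic $\rho$. Choosing the best observation times for it is the design problem of Sacks and Ylvisaker \cite{SY}. For Brownian motion, the Markov property splits the error into a sum over the gaps of the grid. For fBm, all the nodes interact. The error was computed for designs generated by a fixed density \cite{St}, see also \cite{Ri}, but this does not exclude that an irregular design does better.

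We obtain three results, stated precisely in Section 3.
\begin{description}
\item[(i)] Among all quadrature formulas with $n$ nodes, the rectangle rule is the unique optimal one in the periodic Sobolev space $W_2^r$, for every real $r>1/2$. We deduce the solution of the design problem for fBm.

\item[(ii)] Let $e_n$ be the smallest root mean square error for $X_1$ among all sequential methods using at most $n$ values of $B$ on average. Then, for every $H\in(0,1)$,
\begin{equation}\label{intro}
\lim_{n\to\infty}n^{H+1/2}\,e_n=|\zeta(-2H)|^{1/2}\left(\E\int_0^1|\rho_t|^{\frac1{H+1}}\,dt\right)^{H+1}.
\end{equation}
Here $\zeta$ is Riemann's function, and $\rho_t$ is the matrix with columns
\begin{equation}\label{rho}
J_t\,(Db\,\sigma_i-D\sigma_i\,b)(X_t),\qquad i=1,\dots,d,
\end{equation}
where $J_t$ is the Jacobian of the solution map $X_t\mapsto X_1$. We also obtain the constants for a fixed budget, for equidistant grids and, if $m=1$, for all $L^p$ norms.

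\item[(iii)] These bounds are attained by the Strang splitting scheme, on a grid chosen after a coarse pilot run. This includes the range $H\le1/6$, in which the Crank--Nicolson scheme of \cite{NN} does not converge in general.
\end{description}
Noncommuting diffusion fields lead to a different order, governed by the L\'evy area \cite{NS}, and are not treated here.

Section 2 collects facts on fBm, on sequential methods and on the map $F$. Section 3 contains the theorems and the short proof of the quadrature theorem. The remaining proofs are in Sections 4 and 5.

\section{Preliminaries on fBm and on the solution map}

Put
$$\gamma=H+\tfrac12,\qquad \kappa=\Gamma(2H+1)\sin\pi H,\qquad c_H^2=\frac{2\kappa\,\zeta(2\gamma)}{(2\pi)^{2\gamma}}=|\zeta(-2H)|.$$
The last identity is the functional equation of $\zeta$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\rho\|_{[s]}=(\int_0^1|\rho_t|^sdt)^{1/s}$ for $s>0$. The notation $\|\cdot\|_q$ is also used for $0<q<1$. Constants $C$ may change from line to line.

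Let $\beta$ be a scalar fBm and $\mu$ a compactly supported signed measure of total mass zero. Then
\begin{equation}\label{spec}
\E\Big(\int\beta\,d\mu\Big)^2=-\frac12\iint|s-t|^{2H}\mu(ds)\mu(dt)=\frac\kappa{2\pi}\int_\R|\hat\mu(\xi)|^2|\xi|^{-2\gamma}d\xi .
\end{equation}
For $h$ in the Sobolev space $H^\gamma(\R)$, put $[h]^2=\frac1{2\pi}\int|\xi|^{2\gamma}|\hat h(\xi)|^2d\xi$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\Big|\int h\,d\mu\Big|\le\kappa^{-1/2}\,[h]\,\Big\|\int\beta\,d\mu\Big\|_2 .
\end{equation}
For a finite set $S\subset[0,1]$ and a deterministic $\rho\in L^2([0,1];\R^{m\times d})$, define
$$|\rho|_S=\Big\|\int_0^1\rho_tB_t\,dt-\E\Big[\int_0^1\rho_tB_t\,dt\,\Big|\,B_s,\ s\in S\Big]\Big\|_2 .$$
This is a seminorm in $\rho$, and it decreases when $S$ grows. Its square is the sum of the corresponding squares for the entries of $\rho$. If $\rho$ and $S$ are random, $|\rho|_S$ denotes this function evaluated at $(\rho(\omega),S(\omega))$. The \emph{mesh} of $S$ is the largest gap in $S\cup\{0,1\}$.

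We use three classical inequalities, see \cite{Pi,Bo}.
\begin{itemize}
\item \emph{Maurey--Pisier.} Let $Z,Z'$ be independent copies of a centered Gaussian vector in a separable Banach space. If $G$ is an $\R^m$-valued $\mathcal C^1$ map and $G(Z)$ is integrable, then $\|G(Z)-\E G(Z)\|_p\le\frac\pi2\|DG(Z)Z'\|_p$ for $p\ge1$.
\item \emph{Borell.} If $P(B\in\mathcal A)\ge1/2$, then with probability at least $1-e^{-r^2/2}$ we have $B=w+h$ with $w\in\mathcal A$ and $h$ of Cameron--Martin norm at most $r$.
\item \emph{Nelson.} The Ornstein--Uhlenbeck semigroup satisfies $\|P_\tau G\|_p\le\|G\|_2$ if $e^{2\tau}=p-1\geq1$.
\end{itemize}

A \emph{sequential method} evaluates $B$ at times $t_1,t_2,\ldots\in[0,1]$. Each time, and each decision to stop, is a measurable function of the values seen so far. The method stops after $N<\infty$ evaluations and returns a measurable function of the observations. Let $\OO$ be the $\sigma$-field which they generate, and $S=\{0,t_1,\dots,t_N\}$. Given $\OO$, we have
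\begin{equation}\label{cond}
B=\E[B|\OO]+Z,
\end{equation}
where $Z$ has the centered Gaussian law of the residual for the \emph{deterministic} design equal to $S(\omega)$. This follows by induction, since $t_{j+1}$ is known once the first $j$ values are given; see \cite[Chapter 6]{TWW}.

We turn to the map $F$. Let $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|B_t-B_{\tau_j}|=1\}\wedge1$. Let $L$ be the first index with $\tau_L=1$. Note that $\|B\|_\infty\le L$. The next lemma adapts the greedy partition argument of Cass, Litterer and Lyons \cite{CLL}. By commutativity no iterated integrals are needed, so it holds for all $H$.

\begin{lemma}\label{flow}
(a) $\E e^{cL}<\infty$ for every $c$.

\noindent(b) If $\|w-B\|_\infty\le1$, the first two derivatives of $\Gamma^w_{s,t}$ are bounded by $e^{CL}$, uniformly in $s\le t$.

\noindent(c) $F$ is of class $\mathcal C^1$ on $\mathcal C([0,1];\R^d)$, and
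$$DF(w)h=\sigma(F(w))h_1+\int_0^1\rho_t(w)h_t\,dt,\qquad \rho_t(w)=D\phi(A_1,w_1)\,D\Gamma^w_{t,1}(A_t)\,\partial_xf(A_t,w_t).$$
The process $\rho=\rho(B)$ is given by (\ref{rho}), and $|F(B)|+\sup_t|\rho_t|\le e^{CL}$.
\end{lemma}
{\bf Proof.} (a) Consider a partition of $[0,1]$ into $k$ intervals, the increments $\Delta_i$ of a scalar fBm over them, and signs $\epsilon_i$. If $H\ge1/2$, the $\Delta_i$ are nonnegatively correlated, so ${\rm Var}\sum\epsilon_i\Delta_i\le1$. If $H<1/2$, distinct increments are negatively correlated and ${\rm Cov}(\Delta_i,\sum_j\Delta_j)\ge0$. Hence ${\rm Var}\sum\epsilon_i\Delta_i\le2\sum{\rm Var}\Delta_i\le2k^{1-2H}$. Thus the absolute increments of a path of Cameron--Martin norm at most $r$ add up to at most $Crk^{(1/2-H)_+}$.

Choose $\delta>0$ so that the set $\mathcal A$ of paths oscillating by at most $1/2$ on every interval of length $\delta$ has probability at least $1/2$. Suppose that $B=w+h$ as in Borell's inequality. Then $h$ has an increment of size at least $1/2$ on at least $L-1-1/\delta$ of the intervals $[\tau_j,\tau_{j+1}]$. Therefore $L^{\gamma\wedge1}\le C(1+r)$. Since $2(\gamma\wedge1)>1$, the tail of $L$ is superexponential.

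(b) By Gronwall's lemma, $f$ and each partial derivative of $f$ and $\phi$ are bounded by $Ce^{C|x|}$. The identity $\phi(\phi(a,x),y)=\phi(a,x+y)$ implies
$$\Gamma^w_{s,t}=\phi(\cdot,-y)\circ\Gamma^{w-y}_{s,t}\circ\phi(\cdot,y),\qquad y\in\R^d.$$
Use this with $y=B_{\tau_j}$ on $[\tau_j,\tau_{j+1}]$, where $|w-y|\le2$. It writes $\Gamma^w_{s,t}$ as a composition of at most $CL$ maps whose first two derivatives are bounded by $C$.

(c) The formula for $DF$ is the variation of constants formula. We have $J_t=D\phi(A_1,B_1)D\Gamma^B_{t,1}(A_t)D\phi(A_t,B_t)^{-1}$ and $\partial_{x_i}f=(D\phi)^{-1}(Db\,\sigma_i-D\sigma_i\,b)(\phi)$, which gives (\ref{rho}). The bounds follow from (b). \fin

\section{Minimal errors and optimal schemes}

\subsection{Quadrature and the design problem}

For $r>1/2$, let $W_2^r$ be the set of real $1$-periodic functions $u$ whose Fourier coefficients satisfy $\sum_k|2\pi k|^{2r}|\hat u(k)|^2\le1$.

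\begin{theorem}\label{quad}
Let $r>1/2$. For all nodes $x_1,\dots,x_n\in\R/\mathbb Z$ and all real weights $w_1,\dots,w_n$,
$$\sup_{u\in W_2^r}\Big|\int_0^1u-\sum_{j=1}^nw_ju(x_j)\Big|\ \ge\ \frac{\sqrt{2\zeta(2r)}}{(2\pi n)^r}.$$
Equality holds if and only if the nodes are equidistant and $w_j=1/n$ for all $j$.
\end{theorem}
{\bf Proof.} Put $z_j=e^{2\pi ix_j}$ and $s_k=\sum_jw_jz_j^k$. The supremum is infinite unless $s_0=1$, and in that case its square is $2\sum_{k\ge1}(2\pi k)^{-2r}|s_k|^2$. For $0<a<1$, consider the Blaschke product
$$\prod_{j=1}^n\frac{\sqrt a\,z_j-z}{1-\sqrt a\,\bar z_jz}=\sum_{k\ge0}\alpha_kz^k .$$
It has modulus one on the unit circle, so $\sum|\alpha_k|^2=1$. Moreover $|\alpha_0|^2=a^n$. It vanishes at each point $\sqrt a\,z_j$, so $\sum_{k\ge0}\alpha_ka^{k/2}s_k=0$. By the Cauchy--Schwarz inequality, $a^n\le(1-a^n)\sum_{k\ge1}a^k|s_k|^2$, that is,
\begin{equation}\label{blaschke}
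\sum_{k\ge1}a^k|s_k|^2\ \ge\ \sum_{l\ge1}a^{nl}.
\end{equation}
Put $a=e^{-\lambda}$ and integrate against $\lambda^{2r-1}d\lambda/\Gamma(2r)$ on $(0,\infty)$. This gives $\sum_{k\geq1} k^{-2r}|s_k|^2\ge\zeta(2r)n^{-2r}$, as claimed.

For the rectangle rule, $|s_k|$ is $1$ if $n$ divides $k$ and $0$ otherwise, so equality holds. Conversely, equality forces equality in (\ref{blaschke}) for all $a$, hence $s_1=\dots=s_{n-1}=0$. With $V=(z_j^k)_{0\le k<n,\,1\le j\le n}$ and $W={\rm diag}(w_j)$, this reads $VWV^*=I$. Thus $V^*V=W^{-1}$. The diagonal entries give $w_j=1/n$. The other entries show that $z_i/z_j$ is a nontrivial $n$-th root of unity for $i\ne j$. \fin

\begin{remark}{\rm
For integer $r$, the optimality of the rectangle rule is a theorem of Motornyi, Ligun and Zhensykbaev, proved with monosplines; see \cite{Zh}. We have not found the case of real $r$ in the literature. Blaschke products are a classical tool for quadrature bounds in Hardy spaces \cite{Ne}. The idea of proving optimality for one family of kernels and then mixing is familiar from the work of Cohn and Kumar \cite{CK}. Inequality (\ref{blaschke}) allows weights of either sign, which we need because the weights of a best linear predictor are not assumed positive.}
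\end{remark}

\begin{theorem}\label{design}
For every $H\in(0,1)$ and every deterministic $\rho\in L^2([0,1];\R^{m\times d})$,
$$\lim_{n\to\infty}n^\gamma\inf_{\#S\le n}|\rho|_S=c_H\,\|\rho\|_{[1/(H+1)]}.$$
\end{theorem}
The proof is given in Section 4. The constant $c_H$ is known from the analysis of regular designs \cite{St,N08}. The new point is that no other design improves on them.

\subsection{Minimal errors for the equation}

Fix $p\in[1,\infty)$, with $p=2$ if $m>1$. Let $g_p$ be the $L^p$ norm of a standard normal variable. We consider the infimum of $\|X_1-\widehat X\|_p$ over three classes of approximations $\widehat X$:
\begin{itemize}
\item $e_n^{\rm eq}$: measurable functions of $B_{1/n},B_{2/n},\dots,B_1$;
\item $e_n^{\rm fix}$: sequential methods with $N\le n$;
\item $e_n^{\rm var}$: sequential methods with $\E N\le n$.
\end{itemize}

\begin{theorem}\label{main}
Assume (A) and let $H\in(0,1)$. Put $R=\|\rho\|_{[1/(H+1)]}$ and $1/q=1/p+\gamma$. As $n\to\infty$,
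$$n^\gamma e_n^{\rm var}\to g_pc_H\|R\|_q,\qquad n^\gamma e_n^{\rm fix}\to g_pc_H\|R\|_p,\qquad n^\gamma e_n^{\rm eq}\to g_pc_H\big\|\,\|\rho\|_{[2]}\big\|_p .$$
If $\rho=0$ almost surely, then $X_1$ is a function of $B_1$. Otherwise the three limits are positive and finite.
\end{theorem}

\begin{remark}{\rm
\begin{enumerate}
\item For $p=2$ we have $q=1/(H+1)$, and the first limit is (\ref{intro}). It is strictly smaller than the third unless $|\rho|$ is constant on $\Omega\times[0,1]$. For $H=1/2$ we have $c_H^2=1/12$, and the constants take the form found in \cite{MG}.
\item Since $J_t$ is invertible, the limits are positive as soon as one bracket $Db\,\sigma_i-D\sigma_i\,b$ is nonzero at $x_0$.
\item For scalar equations with $H>1/2$, the limit of the Euler error in \cite{NN} is expressed through the Malliavin derivative $D_tX_1=J_t\sigma(X_t)$. The minimal error is governed instead by its time derivative, since $\rho_t=-\frac d{dt}D_tX_1$.
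\end{enumerate}}
\end{remark}

\subsection{Splitting scheme}

Let $e^{tb}$ denote the flow of $b$. On a grid $0=t_0<t_1<\cdots$ ending at $1$, with steps $\delta_k=t_{k+1}-t_k$, the Strang splitting scheme \cite{Str,NV} is
\begin{equation}\label{scheme}
\widehat X_0=x_0,\qquad\widehat X_{t_{k+1}}=e^{\delta_kb/2}\Big(\phi\big(e^{\delta_kb/2}(\widehat X_{t_k}),\,B_{t_{k+1}}-B_{t_k}\big)\Big).
\end{equation}
Let $\widetilde B_t$ be the value of $B$ at the node nearest to $t$. Then $\widehat X_1=F(\widetilde B)$. Indeed, $\phi(A_t,\widetilde B_t)$ follows the flow of $b$ while $\widetilde B$ is constant, and it moves by $\phi$ at each jump of $\widetilde B$.

As in \cite{MG}, the grid is chosen in two stages. A \emph{plan} consists of an integer $M$ and a function $\psi$ on $[0,1]$ which is equal to $\psi_j$ on the $j$-th interval of the grid $\{j/M\}$. The $\psi_j$ are measurable functions of $B_{1/M},\dots,B_1$ taking finitely many values, all positive. The grid $S_n(\psi)$ divides the $j$-th interval into $\lceil n\psi_j/M\rceil$ equal cells. It requires at most $n\int_0^1\psi+M$ evaluations. Let $\widehat X^n$ be the scheme (\ref{scheme}) on this grid, and put
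$$\Sigma(\psi)=\Big(\int_0^1|\rho_t|^2\psi_t^{-2\gamma}dt\Big)^{1/2}.$$

\begin{theorem}\label{split}
Assume (A) and let $H\in(0,1)$. For every plan,
\begin{equation}\label{rate}
n^\gamma\|X_1-\widehat X^n_1\|_p\longrightarrow g_pc_H\|\Sigma(\psi)\|_p .
\end{equation}
If $m=1$, then jointly with $B$,
$$n^\gamma(X_1-\widehat X^n_1)\stackrel{\mathcal L}{\longrightarrow}c_H\Sigma(\psi)\,G,$$
where $G$ is standard normal and independent of $B$. The infimum of $\|\Sigma(\psi)\|_p$ is $\|R\|_q$ over plans with $\E\int\psi<1$, and it is $\|R\|_p$ over plans with $\int\psi<1$.
\end{theorem}
Hence the scheme attains $e_n^{\rm eq}$ asymptotically with $\psi=1$, and it attains $e_n^{\rm fix}$ and $e_n^{\rm var}$ along a diagonal sequence of plans. Theorems \ref{main} and \ref{split} are proved in Section 5.

\begin{remark}{\rm
\begin{enumerate}
\item The plans constructed in the proof are explicit. For $p=2$ and the average budget, $\psi_t$ is a truncated and rounded multiple of $|\rho_t|^{1/(H+1)}$, with $\rho$ computed from a pilot run of the scheme with $M$ steps.
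\item The flows in (\ref{scheme}) need not be known exactly. By Lemma \ref{flow}(b), local errors are amplified by at most $e^{CL}$ on the event $\|B-\widetilde B\|_\infty\le1$, whose complement has probability $O(n^{-k})$ for every $k$. One may therefore use explicit Runge--Kutta steps, of order two for $e^{tb}$ and of order $k$ for $\phi$, where $(k+1)H>\gamma+1$. Given the values of $B$, the cost is linear in the number of nodes.
\end{enumerate}}
\end{remark}

\section{Proof of Theorem \ref{design}}

Call a sequence of grids \emph{quasi-uniform} if the steps of the $n$-th grid lie between two fixed positive multiples of $1/n$. Suppose that the measures $\mu,\mu'$ annihilate affine functions and are carried by cells $i$ and $j$ of such a grid, with $|i-j|\ge2$. Taylor's formula gives
\begin{equation}\label{cells}
\Big|\iint K\,d\mu\,d\mu'\Big|\le Cn^{-4}\,\|\mu\|_{TV}\|\mu'\|_{TV}\sup|\partial_s^2\partial_t^2K(s,t)|,
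\end{equation}
where the supremum is over the two cells. We write $\bar B$ for the piecewise linear interpolation of $B$. In this section, $\rho$ and $\psi$ are deterministic.

\begin{lemma}\label{trap}
(a) On quasi-uniform grids, $\|\int_0^1\rho\,(B-\bar B)\,dt\|_2\le Cn^{-\gamma}\|\rho\|_{[2]}$. Consequently, if $S$ contains $0$ and $1$ and has mesh at most $1/k$, then
\begin{equation}\label{sampling}
|\rho|_S\le Ck^{-\gamma}\|\rho\|_{[2]}.
\end{equation}
(b) On the grids $S_n(\psi)$, we have $n^\gamma\|\int_0^1\rho\,(B-\bar B)\,dt\|_2\to c_H\Sigma(\psi)$.
\end{lemma}
{\bf Proof.} We may assume $m=d=1$.

(a) If $s$ and $t$ lie in cells $i$ and $j$, then
\begin{equation}\label{cov}
|{\rm Cov}(B_s-\bar B_s,B_t-\bar B_t)|\le Cn^{-2H}(1+|i-j|)^{2H-4}.
\end{equation}
For $|i-j|\le1$ this is the Cauchy--Schwarz inequality. Otherwise it follows from (\ref{spec}) and (\ref{cells}). The right side is summable in $i-j$, and $\sum_i(\int_{{\rm cell}\ i}|\rho|)^2\le Cn^{-1}\|\rho\|_{[2]}^2$. This gives the first bound. For (\ref{sampling}), note that $S$ contains a grid with steps in $[1/k,3/k]$.

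(b) First take the integer grid. Let $\mu_0=\mathbf 1_{[0,1]}dt-\frac12(\delta_0+\delta_1)$, where $\delta_x$ is the Dirac mass. Then $\hat\mu_0(\xi)=O(\xi^2)$ at $0$, and $|\hat\mu_0(2\pi l)|=1$ for integers $l\ne0$. The function $\theta\mapsto\sum_l|\hat\mu_0(\theta+2\pi l)|^2|\theta+2\pi l|^{-2\gamma}$ is continuous. By (\ref{spec}) and Fej\'er's theorem,
$$\frac1k{\rm Var}\int_0^k(B-\bar B)\,dt\longrightarrow\kappa\sum_{l\ne0}|2\pi l|^{-2\gamma}=c_H^2 .$$
By scaling, an interval of length $\ell$ with small step $\delta$ has variance $(c_H^2+o(1))\,\ell\,\delta^{2\gamma}$.

By (a), it suffices to treat step functions $\rho$, and we may move their jumps to neighbouring nodes. The interval $[0,1]$ then splits into boundedly many pieces on which $\rho$ and the step are constant. By (\ref{cov}), the covariance between two pieces is $O(n^{-2H-2}\sum_l l^{2H-3})=o(n^{-2\gamma})$. Adding the variances proves (b). \fin

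The next lemma transfers Theorem \ref{quad} to fBm, for arbitrary designs.

\begin{lemma}\label{lower}
Let $I_1,\dots,I_M$ be the closed intervals of the grid $\{j/M\}$, and let $\rho$ be equal to $\rho_j$ inside $I_j$. Let $S_n$ have mesh $O(1/n)$, and put $n_j=1+\#(S_n\cap I_j)$. Then
$$|\rho|_{S_n}\ge\Big(\sum_{j=1}^M|\rho_j|^2\theta_j^2\Big)^{1/2}-o(n^{-\gamma}),\qquad\theta_j=c_HM^{-H-1}n_j^{-\gamma}.$$
\end{lemma}
{\bf Proof.} We may assume $m=d=1$ and $\rho\ne0$. Note that $\theta_j=O(n^{-\gamma})$. Write $\Delta_yh(x)=h(x+y)-2h(x)+h(x-y)$. Since $0<\gamma<2$, Plancherel's formula gives
\begin{equation}\label{gagl}
[h]^2=C_\gamma\iint|\Delta_yh(x)|^2\,|y|^{-1-2\gamma}\,dx\,dy .
\end{equation}
For periodic $u$, define $[u]_{\rm per}$ by the same formula, with $x$ ranging over one period. For period $1$, this is the seminorm which defines $W_2^\gamma$.

\smallskip\noindent
(1) \emph{Periodic test functions.} Identify the endpoints of $I_j$. Take as nodes this common point and the points of $S_n\cap I_j$. There are at most $n_j$ nodes. By Hilbert space duality, the error of the best weights for given nodes is the maximum of $\int u$ over those $u\in W_2^\gamma$ which vanish at the nodes. Theorem \ref{quad} and scaling thus provide a $1/M$-periodic function $u_j$, vanishing at the nodes, with
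\begin{equation}\label{uj}
[u_j]_{\rm per}=1,\qquad\int_{I_j}u_j\ge\kappa^{-1/2}\theta_j .
\end{equation}
Since $u_j$ has a zero, it is bounded in $H^\gamma(\R/M^{-1}\mathbb Z)$, uniformly in $n$.

\smallskip\noindent
(2) \emph{Cutoffs.} For smooth compactly supported $\chi$ and periodic $u$,
$$\Delta_y(\chi u)(x)-\chi(x)\Delta_yu(x)=\big(\chi(x+y)-\chi(x)\big)\big(u(x+y)-u(x-y)\big)+\Delta_y\chi(x)\,u(x-y).$$
The $L^2(dx)$ norm of the right side is at most $C_\chi(|y|^{3/2}\wedge1)\|u\|_{H^{1/2}}$, where the Sobolev norm is periodic. As $\gamma<3/2$, we get
\begin{equation}\label{comm}
\iint|\Delta_y(\chi u)-\chi\Delta_yu|^2\,|y|^{-1-2\gamma}\,dx\,dy\le C_\chi\|u\|_{H^{1/2}}^2 .
\end{equation}
Take first a fixed $\chi$ equal to $1$ on $I_j$. Then $[\chi u_j]\le C$. Apply (\ref{dual}) to $h=\chi u_j$ and to the measure representing $\int_{I_j}v\,(B-\bar B)\,dt$, where $v\in L^2(I_j)$ and the interpolation uses a quasi-uniform subset of the nodes. Lemma \ref{trap}(a) on $I_j$ gives $|\int_{I_j}vu_j|\le Cn^{-\gamma}\|v\|_{L^2}$. Hence
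\begin{equation}\label{small}
\|u_j\|_{L^2(I_j)}\le Cn^{-\gamma}.
\end{equation}
Since $\gamma>1/2$, interpolation yields $\|u_j\|_{H^{1/2}}\to0$.

\smallskip\noindent
(3) \emph{Gluing.} Let $\epsilon>0$. Choose smooth $\chi_j$ with values in $[0,1]$, supported inside $I_j$, such that $\|1-\chi_j\|_{L^2(I_j)}\le\epsilon$. Put
$$h=\sum_j\alpha_j\chi_ju_j,\qquad\alpha_j=\rho_j\theta_j\Big(\sum_i\rho_i^2\theta_i^2\Big)^{-1/2}.$$
The function $h$ vanishes on $S_n\cup\{0\}$. The terms $\chi_j(x)\Delta_yu_j(x)$ have disjoint supports in $x$, and $\sum\alpha_j^2=1$. So (\ref{gagl}) and (\ref{comm}) give $[h]\le1+o(1)$. By (\ref{uj}) and (\ref{small}),
$$\int_0^1\rho h\,dt\ge\kappa^{-1/2}\Big(\sum_j\rho_j^2\theta_j^2\Big)^{1/2}-C\epsilon n^{-\gamma},$$
with $C$ independent of $\epsilon$.

The error of the best predictor has the form $\int B\,d\mu$ with $\mu=\rho\,dt-\sum_{s\in S_n\cup\{0\}}w_s\delta_s$. Since $B_0=0$, we may choose $w_0$ so that $\mu$ has mass zero. Now $\int h\,d\mu=\int\rho h\,dt$, and (\ref{dual}) gives $|\rho|_{S_n}\ge\kappa^{1/2}\int\rho h\,dt/[h]$. Let $n\to\infty$ and then $\epsilon\to0$. \fin

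Let $\rho^M$ denote the function obtained by averaging $\rho$ over the intervals $I_j$. Apply Lemma \ref{lower} to $\rho^M$ on the grids $S_n(\psi)$, with $M$ a large multiple of the integer in the plan. Together with (\ref{sampling}) and Lemma \ref{trap}(b), this shows that
\begin{equation}\label{regular}
n^\gamma|\rho|_{S_n(\psi)}\longrightarrow c_H\Sigma(\psi)\qquad\mbox{for every }\rho\in L^2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{design}.} Put $a=1/(H+1)$. Let $\#S_n\le n$ and $\eta>0$. Add to $S_n$ the equidistant grid with $\lceil\eta n\rceil$ cells, and call the result $S_n'$. By (\ref{sampling}),
$$|\rho|_{S_n}\ge|\rho|_{S_n'}\ge|\rho^M|_{S_n'}-C(\eta n)^{-\gamma}\|\rho-\rho^M\|_{[2]}.$$
For $S_n'$ we have $\sum n_j\le(1+\eta)n+O(M)$. H\"older's inequality gives
$$\sum_j|\rho_j|^2M^{-2H-2}n_j^{-2\gamma}\ge\|\rho^M\|_{[a]}^2\Big(\sum_jn_j\Big)^{-2\gamma}.$$
Apply Lemma \ref{lower}, and let $n\to\infty$, then $M\to\infty$, then $\eta\to0$. We obtain $\liminf n^\gamma|\rho|_{S_n}\ge c_H\|\rho\|_{[a]}$.

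For the upper bound, put $\Lambda=\int_0^1|\rho|^a$. Let $\psi$ be the average of $(|\rho|^a+\eta)/(\Lambda+\eta)$ over the intervals $I_j$. Then $\#S_n(\psi)\le n+M+1$. Since $2-2\gamma a=a$, dominated convergence gives $\limsup_{M\to\infty}\Sigma(\psi)^2\le(\Lambda+\eta)^{2\gamma}\Lambda$. This tends to $\|\rho\|_{[a]}^2$ as $\eta\to0$, and (\ref{regular}) completes the proof. \fin

\section{Proof of Theorems \ref{main} and \ref{split}}

\subsection{Reduction to a linear problem}

A direct Taylor expansion of $F$ is not sufficient when $H\le1/2$, because its quadratic term has size $n^{-2H}\ge n^{-\gamma}$. We expand around the conditional mean instead.

We will use the following fact twice. Let $Y\in L^p$ be a function of $B$ with values in a separable Hilbert space. Then
\begin{equation}\label{learn}
\sup\|Y-\E[Y|\OO]\|_p\longrightarrow0\quad\mbox{as }k\to\infty,
\end{equation}
where the supremum is over sequential methods whose set $S$ contains $1$ and has mesh at most $1/k$. Indeed, for any bounded Lipschitz map $\Theta$, the norm is at most $2\|Y-\Theta(\bar B)\|_p$. The variables $\Theta(B)$ are dense, and $\|B-\bar B\|_\infty$ is controlled by the modulus of continuity of $B$.

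\begin{prop}\label{lin}
Let $F$ be any $\R^m$-valued $\mathcal C^1$ map on $\mathcal C([0,1];\R^d)$ such that $DF(w)h=\int_0^1\rho_t(w)h_t\,dt$ whenever $h_0=h_1=0$. Put $\rho=\rho(B)$, and assume that $F(B)$ and $\|\rho\|_{[2]}$ are in $L^p$, with $p=2$ if $m>1$. There is a sequence $\epsilon_k\to0$ with the following property. Consider a sequential method whose set $S$ contains $1$ and has mesh at most $1/k$. With $\bar\rho=\E[\rho|\OO]$ and $Z$ as in (\ref{cond}),
\begin{equation}\label{expansion}
\Big\|F(B)-\E[F(B)|\OO]-\int_0^1\bar\rho_tZ_t\,dt\Big\|_p+\big\|\,|\rho-\bar\rho|_S\big\|_p\le\epsilon_kk^{-\gamma}.
\end{equation}
Moreover, the quantities $\|F(B)-\E[F(B)|\OO]\|_p$ and $\inf_{\widehat X}\|F(B)-\widehat X\|_p$, where $\widehat X$ is $\OO$-measurable, both differ from $g_p\|\,|\rho|_S\|_p$ by at most $\epsilon_kk^{-\gamma}$.
\end{prop}
{\bf Proof.} Condition on $\OO$, and apply the Maurey--Pisier inequality to
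$$G(z)=F(\E[B|\OO]+z)-\int_0^1\bar\rho_tz_t\,dt .$$
An independent copy $Z'$ of $Z$ vanishes at $0$ and $1$, so $DG(Z)Z'=\int(\rho-\bar\rho)Z'dt$. Given $\OO$ and $Z$, this vector is centered Gaussian with $L^2$ norm $|\rho-\bar\rho|_S$. By (\ref{sampling}), the left side of (\ref{expansion}) is therefore at most
$$C\big\|\,|\rho-\bar\rho|_S\big\|_p\le Ck^{-\gamma}\big\|\,\|\rho-\bar\rho\|_{[2]}\big\|_p .$$
Now (\ref{expansion}) follows from (\ref{learn}).

Given $\OO$, the vector $\int\bar\rho Z\,dt$ is centered Gaussian. Since $m=1$ or $p=2$, its $L^p$ norm is $g_p\|\,|\bar\rho|_S\|_p$. By symmetry and convexity, adding an $\OO$-measurable vector cannot decrease this norm. The last assertion follows, after multiplying $\epsilon_k$ by a constant. \fin

\noindent{\bf Proof of Theorem \ref{main}: lower bounds.} By Lemma \ref{flow}, Proposition \ref{lin} applies to the map (\ref{F}). If $\rho=0$, the proof of (\ref{expansion}) with $S=\{0,1\}$ shows that $X_1=\E[X_1|B_1]$.

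For any plan, Proposition \ref{lin}, (\ref{regular}) and dominated convergence give
\begin{equation}\label{condmean}
n^\gamma\big\|X_1-\E[X_1|\OO_n]\big\|_p\longrightarrow g_pc_H\|\Sigma(\psi)\|_p,
\end{equation}
where $\OO_n$ is generated by the observations on $S_n(\psi)$. The same limit holds for the best $\OO_n$-measurable approximation. The case $\psi=1$ settles $e_n^{\rm eq}$.

Next take any sequence of methods with $\E N\le n$, and fix $\eta>0$. After the $n$-th method stops, let it also evaluate $B$ on the equidistant grid with $\lceil\eta n\rceil$ cells. Call the resulting random set $S_n$. By Proposition \ref{lin}, the error of the original method is at least $g_p\|\,|\rho|_{S_n}\|_p-o(n^{-\gamma})$.

Since $\#S_n\to\infty$, Theorem \ref{design} applies for every $\omega$ and gives $\liminf(\#S_n)^\gamma|\rho|_{S_n}\ge c_HR$. By Fatou's lemma and H\"older's inequality,
$$c_H\|R\|_q\le\liminf\big\|(\#S_n)^\gamma|\rho|_{S_n}\big\|_q\le\liminf\,(\E\,\#S_n)^\gamma\,\big\|\,|\rho|_{S_n}\big\|_p .$$
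We have $\E\,\#S_n\le(1+\eta)n+2$. Letting $\eta\to0$ proves the lower bound for $e_n^{\rm var}$. If $N\le n$, then $\#S_n\le(1+\eta)n+2$ surely, and Fatou's lemma in $L^p$ gives the lower bound for $e_n^{\rm fix}$. The matching upper bounds follow from Theorem \ref{split}. \fin

\subsection{The scheme is close to the conditional mean}

Fix a deterministic plan $\psi$. Define
$$U_n(t,\xi)=\int_0^t\big(e^{i\xi\cdot B_s}-e^{i\xi\cdot\widetilde B_s}\big)\,ds,\qquad\xi\in\R^d,\ t\in[0,1].$$
Fourier decompositions of this kind are used for occupation functionals in \cite{Al}. We need an $L^p$ bound without loss in $n$, and the asymptotic vanishing of the conditional mean.

\begin{lemma}\label{U}
(a) For all $p\ge2$, we have $\|U_n(t,\xi)\|_p\le C_p(1+|\xi|)^{\gamma/H}n^{-\gamma}$.

\noindent(b) For fixed $t$ and $\xi$, we have $n^\gamma\|\E[U_n(t,\xi)|\OO_n]\|_p\to0$ for all $p<\infty$.
\end{lemma}
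{\bf Proof.} Replacing $t$ by the preceding node $t_*$ changes $U_n$ by $O(|\xi|n^{-1-H})$ in $L^p$. We have $U_n(t_*,\xi)=\int e^{i\xi\cdot B}d\nu$, where $\nu$ is the sum, over the cells in $[0,t_*]$, of the trapezoidal error measures $\nu_k$. Each $\nu_k$ annihilates affine functions and has total variation $O(1/n)$. In variance computations we may take $d=1$, since $\xi\cdot B$ is $|\xi|$ times a scalar fBm.

(a) Put $\ell=(1+|\xi|)^{-1/H}$. The bound to prove is $C(n\ell)^{-\gamma}$. It follows from $|U_n|\le2$ if $\ell$ is smaller than the mesh. Otherwise, split the cells into at most $C/\ell$ consecutive groups of length at most $2\ell$. Let $\nu'$ be the part of $\nu$ in one group. The modulus of $\int e^{i\xi B}d\nu'$ depends only on increments of $B$, so we may translate the group into $[\ell,3\ell]$.

Let $e^{2\tau}=p-1$ and $v(s)=\exp((p-2)\xi^2s^{2H}/2)$. Mehler's formula gives $e^{i\xi B_s}=P_\tau(v(s)e^{i\sqrt{p-1}\,\xi B_s})$. By Nelson's inequality,
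$$\Big\|\int e^{i\xi B}d\nu'\Big\|_p^2\le\iint K\,d\nu'd\nu',\qquad K(s,u)=v(s)v(u)\,e^{-(p-1)\xi^2|s-u|^{2H}/2}.$$
Since $\xi^2\ell^{2H}\le1$, on $[\ell,3\ell]$ we have $|v^{(j)}|\le C\ell^{-j}$ for $j\le2$, and $|\partial_s^2\partial_u^2K|\le C\ell^{-2H}|s-u|^{2H-4}$. On equal or adjacent cells, $K(s,u)=v(s)v(u)+O((n\ell)^{-2H})$, and $|\int v\,d\nu_k|\le Cn^{-1}(n\ell)^{-2}$. Together with (\ref{cells}), this shows that cells $j,k$ contribute at most
$$Cn^{-2}(n\ell)^{-2H}(1+|j-k|)^{2H-4}.$$
A group has $O(n\ell)$ cells, so its $L^p$ norm is at most $C\ell(n\ell)^{-\gamma}$. Summing over the groups proves (a).

(b) By (a) and interpolation, it suffices to take $p=2$. Write
$$e^{-|\xi|^2|x|^{2H}/2}=1-\tfrac12|\xi|^2|x|^{2H}+k(x).$$
For $0<|x|\le1$ we have $k(x)=O(|x|^{4H})$ and $k^{(4)}(x)=O(|x|^{4H-4})$. By (\ref{cells}),
$$\Big|\iint k(s-u)\,\nu(ds)\nu(du)\Big|\le Cn^{-1-4H}\sum_{1\le l\le Cn}l^{4H-4}=o(n^{-2\gamma}).$$
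Hence (\ref{spec}) and Lemma \ref{trap} give
$$n^{2\gamma}\,\E|U_n(t,\xi)|^2\longrightarrow c_H^2|\xi|^2\int_0^t\psi_s^{-2\gamma}ds .$$
Now apply Proposition \ref{lin} and (\ref{regular}) to the $\R^2$-valued functional $\int_0^te^{i\xi\cdot w_s}ds$. Its weight has norm $|\xi|\mathbf 1_{[0,t]}$, and its value at $B$ differs from $U_n(t,\xi)$ by an $\OO_n$-measurable variable. Thus $n^{2\gamma}\,\E|U_n-\E[U_n|\OO_n]|^2$ has the same limit. Subtracting the two limits proves (b). \fin

\begin{lemma}\label{bias}
For every plan and every $p<\infty$, we have $n^\gamma\|\E[X_1|\OO_n]-\widehat X^n_1\|_p\to0$.
\end{lemma}
{\bf Proof.} A plan takes finitely many values, and the choice among them depends only on observations common to all the resulting grids. So we may assume that $\psi$ is deterministic. Let $\Omega_n=\{\|B-\widetilde B\|_\infty\le1\}$. Its complement has probability $O(n^{-k})$ for every $k$, and $|F(B)|+|F(\widetilde B)|\le e^{CL}$. We may therefore discard $\Omega_n^c$.

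Let $A_t=\Gamma^B_{0,t}(x_0)$ and $\Phi^n_t=\phi(\Gamma^{\widetilde B}_{t,1}(\cdot),B_1)$. Differentiating $t\mapsto\Phi^n_t(A_t)$ gives the exact formula
$$F(B)-F(\widetilde B)=\int_0^1P^n_t\big(f(A_t,B_t)-f(A_t,\widetilde B_t)\big)\,dt,\qquad P^n_t=D\Phi^n_t(A_t).$$
We have $P_1^n=D\phi(A_1,B_1)$ and, for almost every $t$,
$$\frac d{dt}P^n_t=D^2\Phi^n_t(A_t)\big(f(A_t,B_t)-f(A_t,\widetilde B_t)\big)-P^n_t\,Df(A_t,\widetilde B_t).$$
By Lemma \ref{flow}(b), $P^n$ and its time derivative are bounded by $e^{CL}$ on $\Omega_n$. By Gronwall's lemma, both converge uniformly, almost surely, as $n\to\infty$.

Let $\chi$ be smooth, compactly supported, and equal to $1$ on the unit ball of $\R^d$. Write
$$\mathbf 1_{\Omega_n}\,\chi(x/L)\,P^n_tf(A_t,x)=\int_{\R^d}y^n_t(\xi)\,e^{i\xi\cdot x}d\xi .$$
The cutoff equals $1$ at $x=B_t$ and at $x=\widetilde B_t$. For every $r$,
$$|y^n_t(\xi)|+|\partial_ty^n_t(\xi)|\le e^{C_rL}(1+|\xi|)^{-r}.$$
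Moreover $y^n_t(\xi)$ and $\partial_ty^n_t(\xi)$ converge in all $L^p(\Omega)$, to limits which are functions of $B$. Integration by parts in $t$ yields
$$\mathbf 1_{\Omega_n}\big(F(B)-F(\widetilde B)\big)=\int_{\R^d}\Big(y^n_1(\xi)\,U_n(1,\xi)-\int_0^1\partial_ty^n_t(\xi)\,U_n(t,\xi)\,dt\Big)d\xi .$$
Take $r>d+\gamma/H$. By Minkowski's inequality, Lemma \ref{U}(a) and dominated convergence, it remains to show that $n^\gamma\|\E[Y_nU_n|\OO_n]\|_p\to0$. Here $(t,\xi)$ is fixed, and $Y_n$ converges in all $L^p$ to a function of $B$. With $\bar Y_n=\E[Y_n|\OO_n]$,
$$\|\E[Y_nU_n|\OO_n]\|_p\le\|Y_n-\bar Y_n\|_{2p}\|U_n\|_{2p}+\|Y_n\|_{2p}\,\|\E[U_n|\OO_n]\|_{2p}.$$
The first term is $o(n^{-\gamma})$ by (\ref{learn}) and Lemma \ref{U}(a). The second is $o(n^{-\gamma})$ by Lemma \ref{U}(b). \fin

\noindent{\bf Proof of Theorem \ref{split}.} (1) The limit (\ref{rate}) follows from (\ref{condmean}) and Lemma \ref{bias}. If $m=1$, then (\ref{expansion}) and Lemma \ref{bias} give
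$$n^\gamma(X_1-\widehat X^n_1)=n^\gamma|\bar\rho|_{S_n(\psi)}\,G_n+o_P(1),$$
where $G_n$ is standard normal and independent of $\OO_n$. (Use an auxiliary normal variable where the seminorm vanishes.) The pair $(\bar B,n^\gamma|\bar\rho|_{S_n(\psi)})$ is $\OO_n$-measurable and converges in probability to $(B,c_H\Sigma(\psi))$. This proves the convergence in law.

\smallskip\noindent
(2) For large $n$, the plans in the last assertion satisfy the respective budget constraints. By the lower bounds already proved, the two infima are at least $\|R\|_q$ and $\|R\|_p$. It remains to construct nearly optimal plans. We may assume $P(R>0)>0$. For a bounded path $w$, put $a=1/(H+1)$, $R(w)=\|\rho(w)\|_{[a]}$ and
$$\psi^{\rm fix}_t(w)=\frac{|\rho_t(w)|^a}{R(w)^a},\qquad\psi^{\rm var}_t(w)=\psi^{\rm fix}_t(w)\,\frac{R(w)^q}{\E R^q},$$
with $\psi^{\rm fix}=1$ if $R(w)=0$. Then $\int\psi^{\rm fix}(w)=1$ and $\E\int\psi^{\rm var}(B)=1$. Since $2-2\gamma a=a$ and $1-q\gamma=q/p$,
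$$\|\Sigma(\psi^{\rm fix}(B))\|_p=\|R\|_p,\qquad\|\Sigma(\psi^{\rm var}(B))\|_p=\|R\|_q,$$
where the integrand of $\Sigma$ is read as $0$ when $\rho_t=0$.

Let $\psi^*$ be either of these functions. For $0<\eta<1$, put $\psi^\eta=(1-\eta)\min(\psi^*,1/\eta)+\eta/2$. Then
$$\Sigma(\psi^\eta(B))\le(1-\eta)^{-\gamma}\big(\Sigma(\psi^*(B))+\eta^\gamma\|\rho\|_{[2]}\big).$$
Define a plan $\psi^{\eta,M}$ as follows. Evaluate $\psi^\eta$ at the step path $\widetilde B$ of the grid $\{j/M\}$, average over each interval of this grid, and round up to a multiple of $1/M$. The values lie in $[\eta/2,2+1/\eta]$, so there are finitely many.

The map $w\mapsto\rho(w)$ is continuous for the uniform norm. Hence $\psi^{\eta,M}\to\psi^\eta(B)$ in $L^1[0,1]$ as $M\to\infty$. This holds everywhere for $\psi^{\rm var}$, and on $\{R>0\}$ for $\psi^{\rm fix}$. On $\{R=0\}$, $\Sigma$ vanishes for every plan. By dominated convergence, $\|\Sigma(\psi^{\eta,M})\|_p\to\|\Sigma(\psi^\eta(B))\|_p$.

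Finally, in the fixed case $\int\psi^{\eta,M}\le1-\eta/2+1/M$. In the variable case $\limsup_M\E\int\psi^{\eta,M}\le1-\eta/2$. So the constraints hold for large $M$. Letting $M\to\infty$ and then $\eta\to0$ completes the proof of Theorem \ref{split}, and with it that of Theorem \ref{main}. \fin

\end{document}
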